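# Spin Dynamics with Trapped Ions: Removing the Phonon Errors to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamics of large quantum magnets is hard to compute, but it can be imitated by trapped ions, whose motion mediates the interaction between spins. The motion also distorts the result. Existing error estimates decrease as a power of the ratio $\lambda$ of force to detuning, while the duration of the simulation grows as $\lambda^{-2}$. We show that, for suddenly switched forces in large two-dimensional arrays, the error of a single spin need not vanish at all as $\lambda\to0$. For smoothly switched forces on $N$ ground-state-cooled ions, we prove that spins and motion separate up to an error of order $N\exp(-c\lambda^{-2/3})$. Combining a few runs then yields few-spin observables at any fixed simulated time to accuracy $\varepsilon$, with durations of order $\log^5(N/\varepsilon)$. A pulsed version achieves a polylogarithmic duration at any temperature.

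## 1 Introduction

The memory needed to store a state of interacting spins doubles with every spin. An analogue quantum simulator (QS) avoids this cost by letting a controllable quantum system perform the evolution. For trapped ions, Porras and Cirac proposed to generate the spin–spin interaction with state-dependent forces [1]. Schneider, Porras and Schaetz extended the derivation of the quantum Ising Hamiltonian to arbitrary arrays of traps, with a view to scaling in two dimensions [2].

This derivation neglects terms of the order of the displacement $\lambda\sim\Omega\eta/\delta$, where $\Omega$ is the Rabi frequency, $\eta$ the Lamb-Dicke parameter and $\delta$ the detuning. The interaction strength is proportional to $\lambda^2$, so accuracy has to be paid for with time. Treating the phonons as localized, Deng, Porras and Cirac estimated an error of order $\lambda^2$ for few-spin observables, independent of $N$ [3]. The resulting entanglement between spins and motion was studied further in Refs. [4,5].

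The closest recent work is by Sheils, Wang and Katz [6]. Their optimized waveforms remove the leading error. Apart from a known reduction of the magnetic field, their short-time estimate leaves a coupling of relative size $\lambda^3$. For modes with a thermal spread $\Delta n$ it also leaves one of relative size $\lambda^2\Delta n$.

In a different setting, Harley and Christandl used extrapolation to reduce the cost of mediated interactions to a power of $\log(N/\varepsilon)$ [7]. Their result covers ground and thermal states of non-critical systems with exponentially decaying interactions. They leave dynamics as an open question.

The aim of this article is to reach polylogarithmic cost for the dynamics of trapped ions. We keep the unbounded oscillators and the long range of the Coulomb interaction, and we assume no gap of the simulated model.

Several known ideas enter. Smooth switching is established for quantum gates [8,9], and extrapolation for errors of stroboscopic simulations [10,11]. The canonical transformation combines the local Schrieffer–Wolff method [12] with the optimal truncation used in adiabatic and prethermal theory [13–15]. Analytic continuation of local observables at fixed times appears in Ref. [16].

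Section 2 specifies the model. Section 3 presents the results, with the longer proofs given in the appendices. We interpret the results for experiments in Section 4 and conclude in Section 5.

## 2 Tools Required for the Simulation

### 2.1 Ions and Motional Modes

We adopt the model of Ref. [2]: harmonic motion, first order in the Lamb-Dicke parameters and the rotating wave approximation. All statements concern this model, and no further approximation is made.

Let $a_\mu$ denote the at most $3N$ local oscillators obtained by undoing the transformation to normal modes. In the frame of the drive, with $\hbar=1$, the Hamiltonian reads

$$H=H_0+\lambda V(u)+\lambda^2W(u),\qquad H_0=\sum_{\mu,\nu}\Delta_{\mu\nu}a_\mu^\dagger a_\nu .\tag{2.1}$$

The real symmetric matrix $\Delta$ contains the local detunings and the Coulomb couplings. We take $0<\lambda\le1$. The simulated time $u=\lambda^2t$ runs from $0$ to $\tau\ge1$, so a run lasts $T=\tau/\lambda^2$.

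### 2.2 Basic Operations

The forces and the simulated magnetic field are

$$V=\sum_\mu\big(F_\mu a_\mu^\dagger+F_\mu^\dagger a_\mu\big),\qquad F_\mu=\sum_{i,l}\gamma_{\mu il}(u)\,\sigma_l^{(i)},\qquad W=\sum_{i,l}b_{il}(u)\,\sigma_l^{(i)} .\tag{2.2}$$

Here $l\in\{0,x,y,z\}$, $\sigma_0$ is the identity, and the $b_{il}$ are real. We use three conditions, with a constant $\Lambda\ge1$.

*(a) Detuning from all modes.* For every $\mu$,

$$\Delta_{\mu\mu}-\sum_{\nu\ne\mu}|\Delta_{\mu\nu}|\ge1,\qquad \sum_\nu|\Delta_{\mu\nu}|\le\Lambda .$$

This fixes the unit of frequency. A detuning of the opposite sign is covered by complex conjugation of the Schrödinger equation. Writing $e^{-s\Delta}=\lim_n(1-s\Delta/n)^n$ shows that its absolute row sums are at most $e^{-s}$ for $s\ge0$. Those of $\Delta^{-1}$ are therefore at most $1$.

*(b) Smooth controls.* For every $n\ge0$, the sums $\sum_{i,l}|\partial_u^n\gamma_{\mu il}|$, $\sum_{\mu,l}|\partial_u^n\gamma_{\mu il}|$ and $\sum_l|\partial_u^nb_{il}|$ are at most $\Lambda^{n+1}n!^2$.

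*(c) Smooth switching.* The forces and all their derivatives vanish at $u=0$ and $u=\tau$.

Ramps built from $e^{-1/u}$ satisfy (b) and (c). Nothing else is assumed about the geometry. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\Lambda$ and may change from line to line.

The Hamiltonian to be simulated is

$$K_0=W-\sum_{\mu,\nu}F_\mu^\dagger(\Delta^{-1})_{\mu\nu}F_\nu .\tag{2.3}$$

We speak of the *Ising case* if $\gamma$ is real, the forces contain only $\sigma_0$ and $\sigma_z$, and $b_{iy}=0$. Then $K_0$ is the quantum Ising Hamiltonian of Ref. [2], including its bias term. Other choices give XY and XYZ models.

Condition (c) does not exclude time-independent models. Multiplying constant forces by an envelope $r(u)$ and constant fields by $r(u)^2$ multiplies $K_0$ by $r^2$, which only reparametrizes time.

### 2.3 Initialization and Readout

The spins start in an arbitrary state $|\psi\rangle$. Except in Section 3.6, the motion starts in its ground state $|0\rangle$. At the end we measure an observable $O$ that acts on $q$ spins and has $\|O\|\le1$. We write $\langle O\rangle_\lambda$ for its expectation value under Eq. (2.1) and $\langle O\rangle_{\rm id}$ for the value under $K_0$.

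## 3 Theoretical Analysis

### 3.1 Time Evolution without Magnetic Field

Consider the Ising case with constant $F$, and let $H=H_0+f(t)V$ with real $f$. The Magnus expansion ends at second order [2] and gives

$$U=e^{-iH_0T}\,e^{\alpha\cdot a^\dagger-\alpha^\dagger\cdot a}\,e^{iF^{\mathsf T}\chi(\Delta)F},\qquad \alpha=-i\hat f(\Delta)F,\tag{3.1}$$

where

$$\hat f(\omega)=\int_0^Tf(t)e^{i\omega t}dt,\qquad \chi(\omega)=\int_0^T\!dt\int_0^t\!dt'\,f(t)f(t')\sin\omega(t-t').$$

### 3.2 Suddenly Switched Forces

We first show that condition (c) cannot simply be dropped. Take ions on $\{-L,\dots,L\}^d$, with $d=1$ or $2$ and one mode per ion. Let $\Delta_{jj}=\Delta_0$ and $\Delta_{jk}=\kappa|j-k|^{-3}$ for $j\ne k$, where $\kappa\ne0$ and (a) holds for all $L$. Set $F_j=\sigma_z^{(j)}$, $W=0$ and $\tau=1$.

**Result 1.** *There are constants $c,C$, depending on $\Delta_0$ and $\kappa$, such that the following holds. For $\lambda\le c$ and $L\ge C\lambda^{-2}$, there is an initial product state for which the final Bloch vector of the central spin is wrong by at least $c\lambda^{2-d}$.*

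Thus the worst-case error does not tend to zero in large two-dimensional arrays.

For the proof, put the central spin along $x$ and the others in eigenstates $z_j=\pm1$ of $\sigma_z$. With $f=\lambda$ and $T=\lambda^{-2}$ we have

$$\chi(\omega)=\omega^{-1}-\lambda^2\omega^{-2}\sin\omega T .$$

The first term gives the ideal evolution. The two coherent states belonging to the two orientations of the central spin have a real overlap, because $|\hat f(\Delta)|^2$ is a real matrix. Hence the Bloch vector, ideally of unit length, is shortened and rotated by the angle

$$\phi=4\lambda^2\sum_{j\ne0}\xi_jz_j,\qquad \xi_j=\big[\Delta^{-2}\sin(T\Delta)\big]_{0j}.\tag{3.2}$$

Its error is at least $|\sin\phi|$. Appendix A shows that

$$\sum_j|\xi_j|\ge cT^{d/2}.\tag{3.3}$$

Since $|\xi_j|\le1$, the largest possible angle obeys $\phi_{\max}\ge c\lambda^{2-d}$. Flipping one $z_j$ at a time leads from $-\phi_{\max}$ to $\phi_{\max}$ in steps of at most $8\lambda^2\le1$. Some configuration therefore has $\min(\phi_{\max},1)\le\phi\le2$, which proves the claim.

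### 3.3 Smoothly Switched Forces

We now impose (a)–(c) and allow arbitrary fields and non-commuting forces. Expand a spin operator in Pauli strings, $E=\sum_Pc_PP$, and let $|P|$ be the number of spins on which $P$ acts. We measure its strength per spin by

$$\|E\|_*=\max_i\sum_{P\text{ acts on }i}4^{|P|}|c_P| .$$

**Result 2.** *There are Hermitian spin operators $K_1(u),K_2(u),\dots$, independent of $\lambda$, with*

$$\|K_l(u)\|_*\le\big[C(l+1)^3\big]^{l+1},\tag{3.4}$$

*such that the following holds. Let $m\ge1$ and $m^3\lambda^2\le c$. Let $U_\lambda$ be the evolution under Eq. (2.1), and let $U^{(m)}$ be the evolution over $0\le u\le\tau$ under $K^{(m)}=\sum_{l=0}^m\lambda^{2l}K_l$. Then*

$$\big\|U_\lambda|\psi\rangle|0\rangle-\big(U^{(m)}|\psi\rangle\big)|0\rangle\big\|\le CN\tau\,2^{-m}.\tag{3.5}$$

The proof is given in Appendix B. The largest admissible $m$ turns the right-hand side into $CN\tau\exp(-c\lambda^{-2/3})$. At the end of the run, the entanglement between spins and motion is therefore smaller than every power of $\lambda$, even though the transverse field acts together with the forces.

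### 3.4 Quantum Ising Hamiltonian

What remains is a change of the spin Hamiltonian. Its operator norm grows with $N$, but its effect on few spins does not. Define

$$\mathcal V=\tau\min\{N,\;q\,e^{C\tau}\}.$$

Let $\mathcal U$ be the evolution under $K_0+E(u)$, where $E$ need not be Hermitian and $\|E(u)\|_*\le e_0$. Appendix C shows that $G=\langle\psi|\mathcal U^{-1}O\,\mathcal U|\psi\rangle$ satisfies

$$|G|\le15,\qquad |G-\langle O\rangle_{\rm id}|\le C\mathcal Ve_0\qquad\text{if }88\,\mathcal Ve_0\le1 .\tag{3.6}$$

For complex $x$ with $m^3|x|\le c$, we have $C(l+1)^3|x|\le1/2$ for all $l\le m$. Equation (3.4) then gives

$$\Big\|\sum_{l=1}^mx^lK_l\Big\|_*\le C|x|,\qquad \Big\|\sum_{l=2}^mx^lK_l\Big\|_*\le C|x|^2 .\tag{3.7}$$

In the Ising case the first correction is (Appendix B.5)

$$K_1=-2\sum_i\zeta_ib_{ix}\sigma_x^{(i)},\qquad \zeta_i=\sum_\mu\Big(\sum_\nu(\Delta^{-1})_{\mu\nu}\gamma_{\nu iz}\Big)^2 .\tag{3.8}$$

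This is the known Debye–Waller reduction of the field [6]. We compensate it by applying $b_{ix}(1+2\lambda^2\zeta_i)$ in place of $b_{ix}$. By the Leibniz rule, the new field satisfies (b) with a constant that depends only on $\Lambda$. The new $K^{(m)}$ differs from the original $K_0$ by at most $C\lambda^4$ in $\|\cdot\|_*$. Equations (3.5) and (3.6) yield, for a single run,

$$\big|\langle O\rangle_\lambda-\langle O\rangle_{\rm id}\big|\le C\mathcal V\lambda^4+CN\tau\,e^{-c\lambda^{-2/3}} .\tag{3.9}$$

If the smallness conditions used here fail, the bound holds trivially for large enough $C$.

### 3.5 Extrapolation to Vanishing Displacement

All corrections $K_l$ can be removed without knowing any of them. We return to the general case and use no compensation. The same control functions are run at several values of $\lambda$, and the results are combined.

**Result 3.** *Let $0<\varepsilon<1$ and $m=\lceil\log_2(CN\tau/\varepsilon)\rceil\ge2$. There are explicit values $\lambda_0,\dots,\lambda_m$ and real weights $w_j$ with $\sum_j|w_j|<5$ such that*

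$$\Big|\sum_{j=0}^mw_j\langle O\rangle_{\lambda_j}-\langle O\rangle_{\rm id}\Big|\le\varepsilon,\qquad \lambda_j^{-2}\le Cm^2(m^3+\mathcal V).\tag{3.10}$$

*For fixed $\tau$ and $q$, the duration of each run is thus at most of order $\log^5(N/\varepsilon)$.*

For the proof, let $G(x)$ be the quantity $G$ for $E=\sum_{l=1}^mx^lK_l$. It is an entire function, and $G(0)=\langle O\rangle_{\rm id}$. Choose $1/x_0=C(m^3+\mathcal V)$. By Eqs. (3.6) and (3.7), $|G|\le15$ on the disc $|x|\le2x_0$. Cauchy's estimate shows that $G$ differs on $[0,x_0]$ from its Taylor polynomial of degree $m$ by at most $15\cdot2^{-m}$.

Take the Chebyshev extremal points of $[x_0/m^2,x_0]$ and their Lagrange weights at zero:

$$\lambda_j^2=x_j=\frac{x_0}{2}\Big[1+m^{-2}+(1-m^{-2})\cos\frac{\pi j}{m}\Big],\qquad w_j=\prod_{k\ne j}\frac{x_k}{x_k-x_j}.\tag{3.11}$$

They reproduce the value at zero of every polynomial of degree at most $m$. The signs of the $w_j$ alternate, as do the values $\pm1$ of the Chebyshev polynomial of this interval. Applying the rule to that polynomial gives

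$$\sum_j|w_j|=\cosh\Big(m\ln\frac{m+1}{m-1}\Big)\le\frac{41}{9}.\tag{3.12}$$

Finally, Eq. (3.5) gives $|\langle O\rangle_{\lambda_j}-G(x_j)|\le CN\tau2^{-m}$. The total error is at most $5(15+CN\tau)2^{-m}$, which is below $\varepsilon$ for the stated choice of $m$.

### 3.6 Ions at Arbitrary Temperature

Ground-state cooling can be avoided by alternating the force and the field, as in stroboscopic simulations [17]. Consider the Ising case with constant $F$ and $W$, obeying (a) and (b). Let $r$ be a real envelope on $[0,1]$ that vanishes with all derivatives at both ends and has $|r^{(k)}|\le\Lambda^{k+1}k!^2$ and $\int r^2=1$.

Run number $n$ consists of $n$ repetitions of three steps:

1. a rotation $e^{-iW\tau/2n}$,
2. a force pulse of duration $n$ with $f(t)=\sqrt\tau\,r(t/n)/n$,
3. the same rotation again.

The force is off during the rotations, so their speed is irrelevant. It is on for a total time $n^2$. We call the outcome $\langle O\rangle_{[n]}$.

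**Result 4.** *Let the motion start in any state with mean total phonon number at most $\mathcal N$. Allow $C$ to depend on $\Lambda$, $\tau$ and $q$, and let $m=\lceil\log_2(C(N+\mathcal N)/\varepsilon)\rceil\ge2$. There are weights $w_n$, independent of the state, with $\sum_n|w_n|\le10$ and supported on $n^2\le Cm^6$, such that*

$$\Big|\sum_nw_n\langle O\rangle_{[n]}-\langle O\rangle_{\rm id}\Big|\le\varepsilon .\tag{3.13}$$

The proof is given in Appendix D. The length of the pulses is tied to their number for a reason. Both the stroboscopic error and the distortion of the couplings by the finite pulse length then become series in $n^{-2}$, and one extrapolation removes both.

## 4 Results Interpreted for Experimental QS

Switching the force suddenly makes every ion emit a weak phonon wave whose sign depends on its spin. During the run these waves travel over about $\lambda^{-2}$ sites. A suitable spin pattern acts as a zone plate and focuses them on one ion. In two dimensions the gain from focusing cancels the benefit of the weak force. An estimate with localized phonons cannot see this effect. Smooth switching suppresses the emission itself.

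The table compares the durations for fixed $\tau$ and $q$, omitting constants.

| Protocol | Motional state | Duration for accuracy $\varepsilon$ |
|---|---|---|
| Sudden switching, estimate of Ref. [3] | fixed temperature | $1/\varepsilon$ |
| Sudden weak forces in two dimensions, worst case (Result 1) | ground state | at least $\sqrt N$ |
| Optimized waveforms, estimate of Ref. [6] | ground state or thermal | a power of $1/\varepsilon$ |
| Smooth switching, single run, Eq. (3.9) | ground state | $\varepsilon^{-1/2}+\log^3(N/\varepsilon)$ |
| Smooth switching, extrapolated (Result 3) | ground state | $\log^5(N/\varepsilon)$ |
| Pulsed, extrapolated (Result 4) | arbitrary | $\log^6((N+\mathcal N)/\varepsilon)$ |

Results 3 and 4 need only global control of the amplitudes. No mode has to be resolved, and no waveform has to be optimized for the crystal. The statistical cost is bounded as well. Choosing each run with probability proportional to the modulus of its weight gives an estimator with variance at most $25$ or $100$, respectively.

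The results have limits. Extrapolation delivers expectation values and does not prepare a better state. The factor $\mathcal V$ grows exponentially with $\tau$ until it reaches $N\tau$. Heating, photon scattering and corrections to the model of Section 2 are not included. Finally, the constants and exponents are not optimized, so numerically designed waveforms may well be preferable for short chains at moderate accuracy.

## 5 Conclusions

A small displacement alone does not guarantee that a large two-dimensional array follows the effective spin Hamiltonian. With smooth switching it does, provided that $\lambda^{-2}$ is large compared with $\log^3N$. The remaining errors can then be removed to all orders, which lowers the duration of the simulation from a power of $1/\varepsilon$ to a power of $\log(N/\varepsilon)$. For interactions mediated by phonons, this answers the question on dynamics raised in Ref. [7]. It remains open whether the same scaling can be reached at non-zero temperature without pulsing the field.

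## Appendix A: Focusing of Phonons

We prove Eq. (3.3). On the infinite lattice the matrix $\Delta_\infty$ has the dispersion relation

$$\omega(k)=\Delta_0+\frac{2\kappa}{\sqrt\pi}\int_0^\infty\!\sqrt s\,\Big[\prod_{a=1}^d\vartheta_s(k_a)-1\Big]ds,\qquad \vartheta_s(k)=\sum_{n\in\mathbb Z}e^{-sn^2+ink}.$$

Near $k=\pi$, Poisson summation shows that $\vartheta_s$ and its derivatives are exponentially small in $1/s$ as $s\to0$. For large $s$, $\vartheta_s-1$ and its derivatives decay exponentially. Hence $\omega$ is smooth near $k_0=(\pi,\dots,\pi)$, and we may differentiate under the integral. Jacobi's product formula,

$$\vartheta_s(k)=\prod_{n\ge1}(1-e^{-2ns})\big(1+2e^{-(2n-1)s}\cos k+e^{-(4n-2)s}\big),$$

gives $\vartheta_s>0$, $\vartheta_s'=0$ and $\vartheta_s''>0$ at $k=\pi$. The Hessian of $\omega$ at $k_0$ is therefore a non-zero multiple of the identity.

Choose a smooth $\varphi\ge0$, not identically zero, supported in a small neighbourhood of $k_0$ on which the Hessian is invertible. For a smooth amplitude $\varphi_1$ with such a support, the stationary phase theorem [18] states that

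$$\Big|\int\varphi_1(k)\,e^{ik\cdot j\pm iT\omega(k)}d^dk\Big|\le CT^{-d/2}\quad\text{uniformly in }j.$$

Thus the vector

$$v_j=\int\frac{d^dk}{(2\pi)^d}\,e^{ik\cdot j}\varphi(k)\,\omega(k)^2\sin T\omega(k)$$

satisfies $|v_j|\le CT^{-d/2}$. The same theorem gives, for large $T$,

$$\big[\Delta_\infty^{-2}\sin(T\Delta_\infty)v\big]_0=\int\frac{d^dk}{(2\pi)^d}\,\varphi\,\frac{1-\cos2T\omega}{2}\ge c .\tag{A.1}$$

It remains to pass to the finite array. Consider $y=e^{it\Delta_\infty}\Delta_\infty^{-l}v$ with $|t|\le T$ and $l=1,2$. Its Fourier integral has phases $k\cdot j+t'\omega(k)$ with $|t'|\le2T$. If $L\ge CT$, their gradients are at least $|j|/2$ outside the array. Integration by parts gives $|y_j|\le C|j|^{-4}$ there.

Let $\Pi_L$ be the restriction to the array. The last bound implies $\|\Delta\Pi_Ly-\Pi_L\Delta_\infty y\|_2\le CT^{-3}$. Using the resolvent identity twice and then Duhamel's formula, we obtain

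$$\big\|\Delta^{-2}\sin(T\Delta)\Pi_Lv-\Pi_L\Delta_\infty^{-2}\sin(T\Delta_\infty)v\big\|_2\le CT^{-2}.$$

With Eq. (A.1) this yields $c\le|\sum_j\xi_jv_j|\le CT^{-d/2}\sum_j|\xi_j|$, as claimed.

## Appendix B: Canonical Transformation

We prove Result 2. Set $p=2m+2$ and $M=p+1$.

### B.1 Local Norm

We regard each spin and each oscillator as a site, so there are at most $4N$ sites. A *letter* is one of the operators $\sigma_l^{(i)}$, $a_\mu/\sqrt M$ or $a_\mu^\dagger/\sqrt M$. A *word* is a non-empty product of letters. For an operator with a given expansion $A=\sum_wc_ww$, define

$$\|A\|_{\rm loc}=\max_s\sum_w|c_w|\,n_s(w),$$

where $n_s(w)$ counts the letters of $w$ at site $s$.

Let the words of $A$ and $B$ have lengths at most $\ell_A$ and $\ell_B$. Only words that share a site contribute to $[A,B]$. The words of $B$ that meet a given word of $A$ have total weight at most $\ell_A\|B\|_{\rm loc}$, and vice versa. Hence

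$$\|[A,B]\|_{\rm loc}\le2(\ell_A+\ell_B)\|A\|_{\rm loc}\|B\|_{\rm loc}.\tag{B.1}$$

### B.2 Construction

Let $S=\sum_{k=1}^p\lambda^kS_k(u)$ with anti-Hermitian $S_k$, and write $\mathcal LA=[A,S]$. A dot denotes $\partial_u$. As a formal series, the transformed Hamiltonian is

$$\begin{aligned}\tilde H&=e^{-S}He^S-i\lambda^2e^{-S}\partial_ue^S\\&=H_0+\sum_{n\ge0}\frac{\mathcal L^n\big([H_0,S]-i\lambda^2\dot S\big)}{(n+1)!}+\sum_{n\ge0}\frac{\mathcal L^n(\lambda V+\lambda^2W)}{n!}.\end{aligned}\tag{B.2}$$

The coefficient of $\lambda^k$ has the form $[H_0,S_k]+A_k$, where $A_k$ is Hermitian and involves only $S_1,\dots,S_{k-1}$.

The steps below preserve the following properties by induction. Each word of $A_k$ or $S_k$ has at most $2k$ letters, including at least one spin letter. Its number of oscillator letters is at most $k$ and has the parity of $k$.

Acting on the motional vacuum, such a word gives zero or a multiple of a word without annihilation operators. The factor lies in $[0,1]$, since it is a product of numbers $\sqrt{n/M}$ with $n\le k$. Thus

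$$A_k|0\rangle=(A_k^0+A_k^+)|0\rangle .$$

Here $A_k^0=\langle0|A_k|0\rangle$ acts on spins only, and every word of $A_k^+$ contains creation operators but no annihilation operators. Both parts have local norm at most $\|A_k\|_{\rm loc}$.

Define $Y_k$ by replacing each $a_\mu^\dagger$ in $A_k^+$ by $\sum_\nu(e^{-s\Delta})_{\nu\mu}a_\nu^\dagger$ and integrating over $s\ge0$. Then $[H_0,Y_k]=A_k^+$. We set

$$S_k=Y_k^\dagger-Y_k,\qquad\text{so that}\qquad [H_0,S_k]=-A_k^+-(A_k^+)^\dagger .\tag{B.3}$$

We use the right-hand side as the word expansion of $[H_0,S_k]$.

We claim that $\|Y_k\|_{\rm loc}\le\|A_k^+\|_{\rm loc}$. At a spin site this follows from $\int e^{-s}ds=1$. At an oscillator site $\nu$, single out one creation operator and sum over the positions of the others. The weight is at most

$$\int_0^\infty ds\sum_\mu|(e^{-s\Delta})_{\nu\mu}|\sum_w|c_w|n_\mu(w)\le\|A_k^+\|_{\rm loc}.$$

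Hence $S_k$ and $[H_0,S_k]$ have local norm at most $2\|A_k\|_{\rm loc}$. The maps involved are real-linear and independent of $u$, so the same holds for all derivatives.

By Eq. (B.3), the coefficient of $\lambda^k$ in $\tilde H$ acts on the vacuum as $A_k^0$. This vanishes for odd $k$, and we define $K_l=A_{2l+2}^0$. As operators, the $S_k$ and $K_l$ do not depend on $p$. The first orders are

$$A_1=V,\qquad Y_1=\sum_{\mu,\nu}a_\mu^\dagger(\Delta^{-1})_{\mu\nu}F_\nu,\qquad A_2=W+\tfrac12[V,S_1],$$

which reproduce Eq. (2.3). By (c) and induction, all $S_k$ vanish with all derivatives at $u=0$ and $u=\tau$.

### B.3 Growth of the Coefficients

Put $\beta=1/(2\Lambda p)$. For a term of order $k\le p$, define

$$|A|_k=\sum_{n=0}^{p+1-k}\frac{\beta^n}{n!}\sup_u\|\partial_u^nA\|_{\rm loc}.$$

Condition (b) gives $|V|_1\le4\Lambda\sqrt M$ and $|W|_2\le2\Lambda$. As long as the total order is at most $p$, the Leibniz rule, Eq. (B.1) and a shift of the index $n$ give

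$$|[A,B]|_{k+k'}\le4p\,|A|_k|B|_{k'},\qquad |\dot A|_{k+2}\le2\Lambda p^2|A|_k .$$

For $R>0$ let $y_k=2\sum_{j\le k}|A_j|_jR^j$, with $y_0=0$. Writing $y=y_{k-1}$, Eq. (B.2) implies

$$y_k\le2(e^{4py}-1)\,y+2\Lambda e^{4py}\big(2p^2R^2y+4\sqrt MR+2R^2\big).$$

Suppose $y\le1/(32p)$. Then the first term is below $1/(64p)$. So is the second if $R=cp^{-3/2}$ with $c$ small enough. By induction,

$$\sum_{k\le p}|S_k|_kR^k\le2\sum_{k\le p}|A_k|_kR^k\le\frac1{32p}.\tag{B.4}$$

Choosing $p=2l+2$ gives $\|K_l\|_*\le4^{2p}R^{-p}$, which is Eq. (3.4).

### B.4 Remainder

To control the unbounded operators, we build a trial state in the subspace with at most $M$ phonons per oscillator. Let $\Pi$ project on this subspace, and read all words with truncated ladder operators. Letters now have norm at most one, so $\|A\|\le4N\|A\|_{\rm loc}$. Equation (B.1) remains valid, and $e^S$ is unitary for real $\lambda$.

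For complex $|\lambda|\le R$, the words of $S$ have length at most $2p$ and $\|S\|_{\rm loc}\le1/(32p)$. If the words of $A$ also have length at most $2p$, iterating Eq. (B.1) gives

$$\|\mathcal L^nA\|_{\rm loc}\le(n+1)!\,8^{-n}\|A\|_{\rm loc}.\tag{B.5}$$

On this disc, $\|\Pi H\Pi\|_{\rm loc}\le Cp$ and $\|\lambda^2\dot S\|_{\rm loc}\le C$. The transform $\tilde H_M$ of $\Pi H\Pi$, defined by the first line of Eq. (B.2), is therefore analytic there with norm at most $CNp$.

Its Taylor coefficients up to order $p$ act on the vacuum exactly as in Section B.2, because no intermediate state contains more than $p$ phonons. For any fixed normalized spin state $\psi'$ and $0<\lambda\le R/2$, Cauchy's estimate yields

$$\big\|(\tilde H_M-\lambda^2K^{(m)})|\psi'\rangle|0\rangle\big\|\le CNp\,(\lambda/R)^{p+1}.\tag{B.6}$$

Next we bound the leakage out of the subspace. Let $Q_\mu$ project on $M$ phonons in oscillator $\mu$, and treat it as one more letter. In $\mathcal L^nQ_\mu$, the $j$-th commutator multiplies the sum of all absolute coefficients by at most $4pj\|S\|_{\rm loc}\le j/8$. Hence $\|e^{-S}Q_\mu e^S\|\le2$ on the disc. Applied to $|\psi'\rangle|0\rangle$, this operator has a zero of order at least $p+1$ at $\lambda=0$. For real $\lambda$, the Schwarz lemma gives

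$$\big\|Q_\mu e^S|\psi'\rangle|0\rangle\big\|\le2(\lambda/R)^{p+1}.\tag{B.7}$$

The Hamiltonian can leave the subspace only by raising an oscillator that already holds $M$ phonons. For $\Phi$ in the subspace, this means $\|(1-\Pi)H\Phi\|\le Cp\sum_\mu\|Q_\mu\Phi\|$.

Now take $\Phi(u)=e^{S(u)}|\psi'(u)\rangle|0\rangle$, where $\psi'(u)$ evolves from $\psi$ under $K^{(m)}$. Equations (B.6) and (B.7) give, for the untruncated Hamiltonian,

$$\|(H-i\lambda^2\partial_u)\Phi\|\le CNp\,(\lambda/R)^{p+1}.$$

Since $S$ vanishes at both ends, Duhamel's formula bounds the left-hand side of Eq. (3.5) by

$$CNp\,\tau\lambda^{-2}(\lambda/R)^{p+1}\le CN\tau\,p^42^{-p}\le CN\tau\,2^{-m}.$$

This proves Result 2.

### B.5 First Correction in the Ising Case

Here $S_1=\sum_\mu\Xi_\mu(a_\mu-a_\mu^\dagger)$ with $\Xi=\Delta^{-1}F$. The commutator $[V,S_1]=-2F^{\mathsf T}\Delta^{-1}F$ acts on spins only and commutes with $S_1$. Thus $S_2=0$. Also $[\dot S_1,S_1]=0$. Using $[H_0,S_1]=-V$ and the Jacobi identity, Eq. (B.2) gives

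$$\begin{aligned}A_4&=\tfrac12[[W,S_1],S_1]+\tfrac12[V,S_3]+\tfrac12[[H_0,S_3],S_1]\\&=\tfrac12[[W,S_1],S_1]+\tfrac12[H_0,[S_3,S_1]].\end{aligned}$$

The last term has zero vacuum expectation value. The first yields $K_1=-\frac12\sum_\mu[[W,\Xi_\mu],\Xi_\mu]$, which is Eq. (3.8).

## Appendix C: Perturbations of Few-Spin Observables

We prove Eq. (3.6). For each of the $2N$ generators $g\in\{\sigma_x^{(i)},\sigma_z^{(i)}\}$, let $D_gA=(A-gAg)/2$. These maps are commuting projections, and both $D_g$ and $1-D_g$ are contractions. For a set $\Gamma$ of generators put $D_\Gamma=\prod_{g\in\Gamma}D_g$. For $0<z\le1$ define

$$\|A\|_z=\sum_\Gamma z^{|\Gamma|}\|D_\Gamma A\| .$$

Then $\|A\|\le\|A\|_z$ and $\|O\|_{1/q}\le(1+1/q)^{2q}\le e^2$.

*Commutators.* Let $P$ be a Pauli string. Split $\Gamma$ into the set $\Gamma'$ of generators that commute with $P$ and the set $\Gamma''$ of those that anticommute. Then

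$$D_\Gamma[P,A]=\Big[P,\prod_{g\in\Gamma''}(1-D_g)\,D_{\Gamma'}A\Big].$$

Up to a phase, $P$ is a product of distinct generators, which we denote by $g|P$. Since $\|[g,A]\|=2\|D_gA\|$,

$$\|D_\Gamma[P,A]\|,\ \|[P,D_\Gamma A]\|\ \le\ 2\sum_{g|P}\|D_gD_{\Gamma'}A\| .\tag{C.1}$$

At most $2|P|$ generators anticommute with $P$, so the sum of $z^{|\Gamma''|}$ is at most $(1+z)^{2|P|}\le4^{|P|}$. Furthermore,

$$\sum_g\sum_\Gamma z^{|\Gamma|}\|D_gD_\Gamma A\|=(1+z)\,\partial_z\|A\|_z .$$

Summing Eq. (C.1) over $\Gamma$ and over the strings of $E$ gives

$$\|[E,A]\|_z\le4\|E\|_*\,\partial_z\|A\|_z .\tag{C.2}$$

*Ideal evolution.* The strings of $K_0$ have $|P|\le2$. The absolute coefficients of those acting on a given spin sum to at most $J=\Lambda+2\Lambda^2$. Let $\partial_tA=i[K_0,A]$. Then

$$\partial_tD_\Gamma A=i[K_0,D_\Gamma A]+i\sum_{P:\,\Gamma''\ne\emptyset}c_P\big(D_\Gamma[P,A]-[P,D_\Gamma A]\big).$$

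The first term preserves the operator norm. For the second we use Eq. (C.1) and $(1+z)^4-1\le15z$. The upper derivative of $\|A\|_z$ with respect to $t$ is then at most $120Jz\,\partial_z\|A\|_z$. Therefore

$$\|A(t)\|_{ze^{-120Jt}}\le\|A(0)\|_z .\tag{C.3}$$

The argument allows $K_0$ to depend on time.

*Dyson series.* The $n$-th term of $\mathcal U^{-1}O\,\mathcal U$ contains $n$ commutators with $E$, separated by ideal evolutions of total duration $\tau$. It is integrated over a simplex of volume $\tau^n/n!$.

Start with $z=1/q$. Use Eq. (C.3) for each ideal evolution, and reduce $z$ to $z'=(1-\frac1{2n})z$ at each commutator. Throughout, $z\ge e^{-120J\tau}/(2q)$. By convexity, the derivative of $\|A\|_z$ at $z'$ is at most $\|A\|_z/(z-z')$. By Eq. (C.2), each commutator therefore costs a factor of at most $16\,n\,e_0\,q\,e^{120J\tau}$.

Since $n^n/n!\le e^n$, the $n$-th term is bounded by $e^2(44\,e_0\tau q\,e^{120J\tau})^n$. The direct estimate $\|[E,A]\|\le Ne_0\|A\|$ also bounds it by $(N\tau e_0)^n$. It is thus at most $e^2(44\,\mathcal Ve_0)^n$, and summing over $n$ proves Eq. (3.6).

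## Appendix D: Time Evolution Operator of the Pulse Sequence

We prove Result 4. Constants may now depend on $\tau$ and $q$. Let $n_0=\lceil C_1m^2\rceil$ with $C_1\ge6$ sufficiently large. We use the runs $n_0\le n\le mn_0$ and write $x=n^{-2}$ and $h=\tau/n$.

*A single pulse.* We apply Eq. (3.1). For $\omega\ge1$, integrating by parts $m$ times gives

$$|\hat f(\omega)|\le\sqrt\tau\,\Lambda(\Lambda m^2/n)^m\le C4^{-m}.$$

Let $\varrho(v)=\int r(s)r(s+v)\,ds$, with $r$ extended by zero. Then $\varrho(0)=1$ and $|\varrho^{(k)}|\le\Lambda^{k+1}k!^2$. Integrating by parts $2m+2$ times,

$$\chi(\omega)=h\int_0^n\varrho(t/n)\sin\omega t\,dt=h\sum_{l=0}^m\frac{(-x)^l\varrho^{(2l)}(0)}{\omega^{2l+1}}+\chi_{\rm rem},\qquad|\chi_{\rm rem}|\le C4^{-m}.$$

The pulse therefore approximates $e^{-iH_0n}e^{-ihK_J(x)}$, where

$$K_J(x)=-\sum_{l=0}^m(-x)^l\varrho^{(2l)}(0)\,F^{\mathsf T}\Delta^{-2l-1}F .$$

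The powers of $\Delta^{-1}$ have absolute row sums at most one. Hence $\|K_J(x)-K_J(0)\|_{\rm loc}\le C|x|$ for complex $|x|\le cm^{-4}$.

For every spin configuration, $\sum_\mu F_\mu^2\le CN$. The displacement in Eq. (3.1) changes a purification of the state by at most $2\max\|\alpha\|_2\sqrt{\mathcal N+1}$, and the approximating sequence conserves the phonon number. Replacing the $n$ pulses one after another thus causes a total error of at most

$$Cn(N+\mathcal N)4^{-m}\le C(N+\mathcal N)2^{-m}.$$

*A single step.* The spins now evolve by $\mathcal S(h)=e^{-ihW/2}e^{-ihK_J}e^{-ihW/2}$. For the moment we hold $K_J$ fixed and vary $h$. The formal logarithm of $\mathcal S$ is odd in $h$ and reads $-ih\sum_lh^{2l}\Omega_l$, with $\Omega_0=W+K_J$.

By Dynkin's form of the Baker–Campbell–Hausdorff formula, $\Omega_l$ for $l\ge1$ is a sum of nested commutators of $2l+1$ factors $W$ or $K_J$, with total absolute coefficient at most $C^l$. Its words have length at most $4l+2$. Equation (B.1) bounds both $\|\Omega_l\|_{\rm loc}$ and $\|\Omega_l\|_*$ by $(Cl)^{2l}$.

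Let $\mathcal S_m(h)$ be the exponential of this series, truncated at $l=m$. The functions $\mathcal S^{-1}\partial_h\mathcal S$ and $\mathcal S_m^{-1}\partial_h\mathcal S_m$ agree through order $h^{2m+1}$. Expanding them in commutators as in Eq. (B.5) bounds both by $CN$ for complex $|h|\le c/m$. For real $h$ and $x$ both evolutions are unitary, so the Schwarz lemma and Duhamel's formula give

$$\|\mathcal S(h)-\mathcal S_m(h)\|\le CNh\,(Cmh)^{2m+2}.$$

The $n$ steps together contribute at most $CN2^{-m}$.

Up to an error $C(N+\mathcal N)2^{-m}$, run $n$ is therefore the evolution for the time $\tau$ under

$$K(x)=\sum_{l=0}^m(\tau^2x)^l\,\Omega_l\big[W,K_J(x)\big].$$

This polynomial satisfies $\|K(x)-K_0\|_*\le C|x|$ for $|x|\le cm^{-4}$. Put $x_0=n_0^{-2}$. By Eq. (3.6), the corresponding function $G(x)$ is bounded by $15$ for $|x|\le2x_0$. It is thus within $15\cdot2^{-m}$ of its Taylor polynomial of degree $m$ on $[0,x_0]$.

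*Weights.* Every point of $I=[x_0/m^2,x_0]$ lies within $x_0/n_0$ of a node $n^{-2}$. For a real polynomial $\mathcal P$ of degree at most $m$, Markov's inequality gives

$$\max_I|\mathcal P'|\le\frac{8m^2}{3x_0}\max_I|\mathcal P| .$$

Since $n_0\ge6m^2$, it follows that $\max_I|\mathcal P|\le2\max_n|\mathcal P(n^{-2})|$. With Eq. (3.12) we obtain

$$|\mathcal P(0)|\le10\max_n|\mathcal P(n^{-2})| .$$

By the Hahn–Banach theorem there are weights with $\sum_n|w_n|\le10$ and $\sum_nw_n\mathcal P(n^{-2})=\mathcal P(0)$ for all such $\mathcal P$. They can be found by a linear programme with $m+1$ equality constraints.

Applying these weights to $G$ gives a total error of at most $C(N+\mathcal N)2^{-m}\le\varepsilon$. The longest run has $n^2=m^2n_0^2\le Cm^6$, which completes the proof.
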